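\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title[Local Existence for Generalized Derivative NLS]{A Short Proof of
Local Existence in the Energy Space for Generalized Derivative Nonlinear
Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Ambrose and Simpson proved that the periodic Schr\"odinger equation
  with nonlinearity $\abs{u}^{2\sigma}u_x$, for real $\sigma\geq1$, has
  a short-time mild solution for all initial data in $H^1$. We give a
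  short and elementary proof of their theorem. Once the coefficient
  $\abs{u}^{2\sigma}$ is cut off at large amplitude, the equation has a
  Hamiltonian whose potential part grows at most linearly in
  $\norm{u_x}_{L^2}$. This one conservation law controls the Galerkin
  approximations for all time, so the modified energy and the nonlinear
  differential inequality of earlier proofs are not needed. The
  argument applies to any continuous real coefficient in place of
  $\abs{u}^{2\sigma}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the generalized derivative nonlinear
Schr\"odinger equation (gDNLS),
\begin{equation}\label{e:gdnls}
  iu_t+i\abs{u}^{2\sigma}u_x+u_{xx}=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $u$ is complex-valued and $\sigma\geq1$ need not be an integer.
When $\sigma=1$, it is gauge equivalent to a standard model for Alfv\'en
waves. Much of the interest in other powers comes from the work of Liu,
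Simpson and Sulem on solitary waves \cite{LSS}.

For $\sigma=1$, the periodic problem is locally well-posed in $H^{1/2}$
by a theorem of Herr \cite{Herr}; see Bahouri and Perelman \cite{BP} for
the global theory. On the line, local well-posedness is known in
$H^{1/2}$ for $\sigma\geq5/2$ \cite{Hao}, and in $H^1$ for $\sigma\geq1$
\cite{HO} and for $\sqrt3/2<\sigma<1$ \cite{PT}. For general
$\sigma\geq1$ on the torus, the main theorem of Ambrose and Simpson
\cite{AS} is the existence of solutions with $H^1$ data. They also
proved local well-posedness in $H^2$, which we do not revisit. Hayashi,
Ozawa and Visciglia later showed that the $H^2$ solutions persist as
long as they are bounded in $H^1$ \cite{HOV}.

The space $H^1$ is singled out by the formally conserved Hamiltonian,
\begin{equation}\label{e:hamiltonian}
  \mathcal H=\int\abs{u_x}^2
  +\frac{1}{\sigma+1}\im\int\abs{u}^{2\sigma}\bar uu_x.
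\end{equation}
At fixed mass $\int\abs{u}^2$, the second term can be of size
$\norm{u}_{H^1}^{\sigma+1}$. For $\sigma\geq1$ it is therefore not of
lower order than the first, and this is the obstacle to an $H^1$ bound
for large data. Ambrose and Simpson overcome it by adding multiples of
the mass and of $\int\abs{u}^{4\sigma+2}$ to $\mathcal H$, and proving a
nonlinear differential inequality for the sum along a mollified flow.
Hayashi and Ozawa give a shorter version of the same estimate, on
intervals, in \cite[Section 2.1]{HO}.

A function $u\in L^\infty(0,T;H^1)$ is called a mild solution of
\eqref{e:gdnls} with data $u_0$ if the identity
\begin{equation}\label{e:mild}
  u(t)=e^{it\partial_x^2}u_0-\int_0^te^{i(t-\tau)\partial_x^2}
  \big(\abs{u}^{2\sigma}u_x\big)(\tau)\,d\tau
\end{equation}
holds in $L^2$ for every $t\in[0,T]$. The result we prove is
\cite[Theorem 1.1]{AS}:

\begin{theorem}[Ambrose--Simpson]\label{t:main}
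  For every real $\sigma\geq1$ and every $u_0\in H^1(\T)$, there are
  $T>0$ and a mild solution $u\in L^\infty(0,T;H^1)$ of \eqref{e:gdnls}
  with data $u_0$. This solution belongs to $C([0,T];H^s)$ for all
  $0\leq s<1$.
\end{theorem}

Our proof removes the obstacle before any estimate is made. The solution
we seek is continuous, so for a short time it stays uniformly close to
$u_0$, and the values of $\abs{z}^{2\sigma}$ for large $\abs{z}$ play no
role. We therefore replace $\abs{z}^{2\sigma}$ by a compactly supported
function $a(z)$. The potential part of the Hamiltonian can then be
written as $2\int A(u)\im u_x$ with $A$ \emph{bounded}, and its
conservation gives at once
\[
  \norm{u_x(t)}_{L^2}\leq\norm{u_x(0)}_{L^2}+2\sup\abs{A}.
\]
This holds for the Galerkin approximations at all times and for data of
any size. The Arzel\`a--Ascoli theorem provides a limit, and the time
$T$ is chosen only at the end, when the cutoff is removed.

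Several ingredients come from elsewhere. The use of a Fourier projection
that preserves the Hamiltonian structure is taken from \cite{AS}, and we
project the data as well, as in \cite{HOV}. The closest earlier argument
is \cite[Theorem 1.7]{HO}, for $0<\sigma<1$. In that range mass and
energy alone control the $H^1$ norm, and compactness yields a solution.
Our cutoff puts every $\sigma$ in a similar position. Truncating a
nonlinearity is a classical device, and our compactness step is of the
standard kind found in \cite[Section 3.3]{Caz}. What we add is the
observation that truncation makes the short-time a priori estimate for
\eqref{e:gdnls} unnecessary.

Section 2 fixes notation and records one identity. Section 3 proves
Theorem \ref{t:main}. Section 4 compares the proof with earlier ones and
extends it to other coefficients.

\section{Preliminary Results}

Integrals without limits are over $\T$, with respect to $dx/2\pi$. We
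set $\hat f(k)=\int fe^{-ikx}$ and
$\norm{f}_{H^s}^2=\sum_k(1+k^2)^s|\hat f(k)|^2$. Let $X_N$ be the space
of trigonometric polynomials of degree at most $N$, and let $P_N$ be the
$L^2$-orthogonal projection onto $X_N$. H\"older's inequality gives
\begin{equation}\label{e:interp}
  \norm{f}_{H^s}\leq\norm{f}_{H^{-1}}^{(1-s)/2}\norm{f}_{H^1}^{(1+s)/2},
  \qquad 0\leq s<1,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:sobolev}
  \norm{f}_{L^\infty}\leq c\norm{f}_{H^{3/4}},\qquad
  \abs{f(x)-f(x')}\leq c\abs{x-x'}^{1/2}\norm{f}_{H^1}.
\end{equation}

We identify $\C$ with $\R^2$. Given a compactly supported $C^1$ function
$a:\C\to\R$, define
\begin{equation}\label{e:A}
  A(p+iq)=\int_0^pa(r+iq)\,dr,\qquad p,q\in\R.
\end{equation}
Then $A$ is real, bounded and $C^1$, and $A_p=a$. The following identity
is the familiar first variation of the flux of a magnetic field $a$
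through a closed plane curve, written in the Landau gauge.

\begin{lemma}\label{l:flux}
  If $t\mapsto v(t)$ is a $C^1$ curve in $X_N$, then
  \[
    \frac{d}{dt}\int A(v)\im v_x=\im\int a(v)v_x\bar v_t.
  \]
\end{lemma}

\begin{proof}
  Write $v=p+iq$. We differentiate, integrate by parts in $x$, and apply
  the chain rule, in which the two terms $A_q(v)q_tq_x$ cancel:
  \[
    \frac{d}{dt}\int A(v)q_x
    =\int\big(q_x\,\partial_t[A(v)]-q_t\,\partial_x[A(v)]\big)
    =\int a(v)(q_xp_t-q_tp_x).
  \]
  Finally, $q_xp_t-q_tp_x=\im(v_x\bar v_t)$.
\end{proof}

\section{Existence theory in $H^1$}\label{s:existence}

Fix a smooth, compactly supported $\chi:\C\to\R$ that equals $1$ on the
disc $\abs{z}\leq\norm{u_0}_{L^\infty}+1$, and put
\[
  a(z)=\chi(z)\abs{z}^{2\sigma}.
\]
This function is $C^1$ because $2\sigma>1$. Define $A$ by \eqref{e:A},
and let $L=\sup\abs{A}$. The approximate problem is
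\begin{equation}\label{e:galerkin}
  v_t=iv_{xx}-P_N\big(a(v)v_x\big),\qquad v(0)=P_Nu_0.
\end{equation}
This is an ODE with a $C^1$ vector field on the finite-dimensional real
vector space $X_N$. It has a local solution $v=u_N$, which continues for
as long as it stays bounded. Below, $C$ denotes constants that are
independent of $N$ and of time.

\medskip
\noindent{\bf Step 1:} Bounds for the approximate solutions.

Multiply \eqref{e:galerkin} by $\bar v_t$, integrate, and take imaginary
parts. The projection drops out because $v_t\in X_N$. By Lemma
\ref{l:flux},
\[
  0=\re\int v_{xx}\bar v_t-\im\int a(v)v_x\bar v_t
  =-\frac12\frac{d}{dt}\left(\int\abs{v_x}^2+2\int A(v)\im v_x\right).
\]
Let $y(t)=\norm{v_x(t)}_{L^2}$. Since $\abs{\int A(v)\im v_x}\leq Ly$,
this conservation law gives
\[
  y(t)^2-2Ly(t)\leq y(0)^2+2Ly(0).
\]
In other words, $(y(t)-L)^2\leq(y(0)+L)^2$, and so
\begin{equation}\label{e:key}
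  \norm{v_x(t)}_{L^2}\leq\norm{u_0}_{H^1}+2L.
\end{equation}
Equation \eqref{e:galerkin} now shows that
\begin{equation}\label{e:vt}
  \norm{v_t}_{H^{-1}}\leq(1+\sup\abs{a})\norm{v_x}_{L^2}\leq C.
\end{equation}
In particular, the mean of $v$ satisfies
$\abs{\int v(t)}\leq\norm{u_0}_{L^2}+Ct$. Since
$\norm{v}_{H^1}^2\leq\abs{\int v}^2+2\norm{v_x}_{L^2}^2$, the solution
exists for all $t\geq0$, and
\begin{equation}\label{e:bound}
  \norm{u_N(t)}_{H^1}\leq C,\qquad t\in[0,1].
\end{equation}

\medskip
\noindent{\bf Step 2:} The limit as $N\to\infty$.

Inserting \eqref{e:vt} and \eqref{e:bound} into \eqref{e:interp}, we
obtain
\begin{equation}\label{e:holder}
  \norm{u_N(t)-u_N(t')}_{H^s}\leq C\abs{t-t'}^{(1-s)/2},
  \qquad t,t'\in[0,1],\quad 0\leq s<1.
\end{equation}
By \eqref{e:sobolev}, \eqref{e:bound}, and \eqref{e:holder} with
$s=3/4$, the functions $u_N$ are uniformly bounded and equicontinuous on
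$[0,1]\times\T$. By the Arzel\`a--Ascoli theorem, they converge
uniformly along a subsequence to a continuous function $u$, and
$u(0)=u_0$. All limits below are taken along this subsequence.

At every time, the Fourier coefficients of $u_N$ converge to those of
$u$. By Fatou's lemma for series, \eqref{e:bound} and \eqref{e:holder}
hold with $u$ in place of $u_N$. Hence
\[
  u\in L^\infty(0,1;H^1)\cap C([0,1];H^s),\qquad 0\leq s<1.
\]
Here and in the next step, measurability is automatic: an $H^m$-valued
function of time with measurable Fourier coefficients is the pointwise
limit of its projections onto $X_N$, so it is strongly measurable.

\medskip
\noindent{\bf Step 3:} The limit solves the truncated equation.

Let $f_N=a(u_N)\partial_xu_N$ and $f=a(u)u_x$. These are bounded in
$L^2$, uniformly in $N$ and $t\in[0,1]$. For $N\geq\abs{k}$, integrating
the $k$th Fourier mode of \eqref{e:galerkin} gives
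\begin{equation}\label{e:mode}
  \hat u_N(t,k)=e^{-ik^2t}\hat u_0(k)
  -\int_0^te^{-ik^2(t-\tau)}\hat f_N(\tau,k)\,d\tau.
\end{equation}
Fix $\tau$. The sequence $\partial_xu_N(\tau)$ is bounded in $L^2$ and
its Fourier coefficients converge to those of $u_x(\tau)$, so it
converges weakly in $L^2$ to $u_x(\tau)$. Also,
$a(u_N(\tau))\to a(u(\tau))$ uniformly. Therefore
\[
  \hat f_N(\tau,k)=\int e^{-ikx}a(u_N(\tau))\,\partial_xu_N(\tau)
  \longrightarrow\hat f(\tau,k).
\]
Since $|\hat f_N(\tau,k)|\leq C$, dominated convergence shows that
\eqref{e:mode} holds with $u$ and $f$ in place of $u_N$ and $f_N$. As
$k$ is arbitrary and $f\in L^\infty(0,1;L^2)$, we have, in $L^2$,
\begin{equation}\label{e:mildcut}
  u(t)=e^{it\partial_x^2}u_0
  -\int_0^te^{i(t-\tau)\partial_x^2}\big(a(u)u_x\big)(\tau)\,d\tau,
  \qquad t\in[0,1].
\end{equation}

\medskip
\noindent{\bf Step 4:} Removal of the cutoff.

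Since $u$ is continuous on the compact set $[0,1]\times\T$ and
$u(0)=u_0$, there is $T\in(0,1]$ such that
$\abs{u}\leq\norm{u_0}_{L^\infty}+1$ on $[0,T]\times\T$. On this set
$a(u)=\abs{u}^{2\sigma}$, so \eqref{e:mildcut} is \eqref{e:mild} for
$t\in[0,T]$. This proves Theorem \ref{t:main}. \qed

\section{Discussion}

We have recovered the full statement of \cite[Theorem 1.1]{AS} from one
conservation law, finite-dimensional ODE theory, and the scalar
Arzel\`a--Ascoli theorem. As in \cite{AS}, we claim neither uniqueness
nor strong continuity in $H^1$.

\subsection{Remarks on the Construction}

The uniform $H^1$ bound in \cite[Section 3]{AS} and
\cite[Section 2.1]{HO} has four parts:
\begin{itemize}
\item conservation of a regularized Hamiltonian;
\item an estimate for $\frac{d}{dt}\int\abs{u}^{2r}$ along the
  regularized flow;
\item a comparison of the $H^1$ norm with a modified energy;
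\item a nonlinear differential inequality, which produces a common time
  interval for the approximations.
\end{itemize}
Only the first has a counterpart above. One could also seek a common
interval by the continuity argument of \cite[Section 3.3]{Caz}, in which
one assumes an $H^1$ bound, estimates the change in the potential energy,
and recovers a better bound. That argument is not needed either, because
\eqref{e:key} holds unconditionally. We do not even use conservation of
mass.

The remaining savings over \cite{AS} come from standard technique.
There, the Aubin--Lions lemma gives convergence at almost every time. It
is followed by a second mollification, a convergence lemma for the
approximate propagators, a five-term splitting of the nonlinearity, and
a separate proof of continuity in time. Here \eqref{e:holder} supplies
both compactness and continuity in time, and the limit in the equation
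is taken one Fourier mode at a time.

\subsection{More General Coefficients}

Section \ref{s:existence} contains no computation with non-integer
powers, and it does not use the invariance of $\abs{z}^{2\sigma}$ under
rotations. It therefore proves more.

\begin{cor}
  Theorem \ref{t:main} remains true when $\abs{u}^{2\sigma}$ is replaced
  in \eqref{e:gdnls} and \eqref{e:mild} by $g(u)$, for any continuous
  $g:\C\to\R$. The time $T$ can be chosen to depend only on $g$ and on
  an upper bound $R$ for $\norm{u_0}_{H^1}$.
\end{cor}

\begin{proof}
  Choose $\chi$ equal to $1$ on the disc $\abs{z}\leq cR+1$, with $c$ as
  in \eqref{e:sobolev}, and put $a=\chi g$. By mollification, there are
  smooth real functions $a_N$, supported in one fixed disc and bounded
  by $\sup\abs{a}$, that converge uniformly to $a$. Their primitives
  \eqref{e:A} are uniformly bounded. Use $a_N$ in place of $a$ in
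  \eqref{e:galerkin} and in the definition of $f_N$. Steps 1 and 2 then
  hold with constants depending only on $g$ and $R$. Step 3 holds
  because $a_N(u_N)\to a(u)$ uniformly. Finally, \eqref{e:sobolev} and
  \eqref{e:holder} give $\norm{u(t)-u_0}_{L^\infty}\leq Ct^{1/8}$, so in
  Step 4 we may take $T=\min\{1,C^{-8}\}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
D.~M. Ambrose and G.~Simpson,
\emph{Local existence theory for derivative nonlinear Schr\"odinger
equations with noninteger power nonlinearities},
SIAM J. Math. Anal. \textbf{47} (2015), 2241--2264; arXiv:1401.7060.
Numbering and descriptions refer to the January 2014 preprint.

\bibitem{BP}
H.~Bahouri and G.~Perelman,
\emph{Global well-posedness for the derivative nonlinear Schr\"odinger
equation on the circle}, arXiv:2609.10005.

\bibitem{Caz}
T.~Cazenave,
\emph{Semilinear Schr\"odinger Equations},
Courant Lecture Notes in Mathematics, vol.~10, American Mathematical
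Society, 2003.

\bibitem{Hao}
C.~Hao,
\emph{Well-posedness for one-dimensional derivative nonlinear
Schr\"odinger equations},
Commun. Pure Appl. Anal. \textbf{6} (2007), 997--1021.

\bibitem{HO}
M.~Hayashi and T.~Ozawa,
\emph{Well-posedness for a generalized derivative nonlinear
Schr\"odinger equation},
J. Differential Equations \textbf{261} (2016), 5424--5445;
arXiv:1601.04167. Numbering refers to the arXiv version.

\bibitem{HOV}
M.~Hayashi, T.~Ozawa and N.~Visciglia,
\emph{Global $H^2$-solutions for the generalized derivative NLS on
$\mathbb T$}, arXiv:2406.06229.

\bibitem{Herr}
S.~Herr,
\emph{On the Cauchy problem for the derivative nonlinear Schr\"odinger
equation with periodic boundary condition},
Int. Math. Res. Not. (2006), Art. ID 96763; arXiv:math/0512461.

\bibitem{LSS}
X.~Liu, G.~Simpson and C.~Sulem,
\emph{Stability of solitary waves for a generalized derivative nonlinear
Schr\"odinger equation},
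J. Nonlinear Sci. \textbf{23} (2013), 557--583.

\bibitem{PT}
B.~Pineau and M.~A. Taylor,
\emph{Global well-posedness for the generalized derivative nonlinear
Schr\"odinger equation}, arXiv:2112.04648.

\end{thebibliography}

\end{document}
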